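\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsthm,amsmath}
\usepackage{times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Mod}{{\rm Mod}}
\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\ubar}{\bar{u}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\Shat}{\widehat{S}}

\title{A non-small theory with no Borel complete reduct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We refute the conjecture of Laskowski and Ulrich that every non-small theory
has a Borel complete reduct. In fact, every countable complete theory with
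infinite models is interpretable in, and Borel equivalent to, a complete theory
of graphs that has no proper non-trivial reducts at all. This yields a theory
with $2^{\aleph_0}$ complete 2-types, each of whose reducts has a Borel
isomorphism relation. When imaginaries are allowed we obtain an exact
criterion: $M^{eq}$ has a Borel complete reduct if and only if $Th(M)$ is not
$\omega$-categorical.
\end{abstract}

\section{Introduction}

Friedman and Stanley \cite{FS} proposed comparing classes of countable
structures by the difficulty of their isomorphism problems. For a theory $T$ in
a countable language, let $\Mod(T)$ be the standard Borel space of its models
with universe $\omega$. Then $T$ is {\em Borel reducible} to $S$ if some Borel
map from $\Mod(T)$ to $\Mod(S)$ preserves both isomorphism and non-isomorphism.
Two theories are {\em Borel equivalent} if each is reducible to the other, and
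a theory is {\em Borel complete} if every invariant Borel class of countable
structures is reducible to it. Graphs are Borel complete, and the isomorphism
relation of a Borel complete theory is never Borel \cite{FS}.

Forgetting structure can make the isomorphism problem much harder. Laskowski
and Ulrich \cite[Theorem~3.2]{LU} proved that a complete theory with
uncountably many 1-types always has a Borel complete reduct. Suppose instead
that $T$ is merely {\em not small}, i.e., that it has uncountably many
$k$-types for some $k$. They deduced that a Borel complete reduct exists after
naming finitely many constants, or after passing to $M^{eq}$, and they
conjectured in Section~3 of \cite{LU} that neither device is needed. In later
work they showed that every theory with an infinite model has a Borel complete
expansion \cite{LUexp}, and that the theories of finitely splitting, refining
equivalence relations have no Borel complete reducts \cite{LUeq}. The latter
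theories are small, so they do not decide the conjecture.

We show that the conjecture is false, already for $k=2$
(Corollary~\ref{counter}). The reason is very general. With
Theorem~\ref{main}, we convert an arbitrary complete theory $S$ into a complete
theory of graphs that is Borel equivalent to $S$, and whose only reducts, up to
interdefinability, are itself and the pure set. The elements of a model of $S$
become colors of edges, so 1-types of $S$ become 2-types of the graph. The
colors are imaginary elements, and any reduct that sees more than equality
recovers the colors and all of the structure on them. In the positive
direction, Theorem~\ref{eq} weakens the hypothesis of the $M^{eq}$ result
\cite[Corollary~3.3]{LU} from `not small' to `not $\omega$-categorical', which
is best possible.

Our graphs are variants of Henson's generic $K_n$-free graphs \cite{Henson},
which have no proper non-trivial reducts by a theorem of Thomas \cite{Thomas}.
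The closest precedent is due to Agarwal and Kompatscher \cite{AK}, who found
$2^{\aleph_0}$ Henson digraphs with this property. In their examples, which are
$\omega$-categorical, forbidden configurations allow the underlying graph to
define the orientation of its edges. The use of Ramsey theory to analyze reducts
comes from Thomas and from Bodirsky and Pinsker \cite{BP}. Our way of passing
to a finite language adapts Hrushovski's encoding of $\omega$-categorical
structures, see \cite[Section~7.4]{Hodges} and \cite{GJKMP}.

From now on, languages are countable, theories are complete and have infinite
models, and definitions and interpretations use no parameters. Our notion of
reduct is that of \cite{LU}.

\begin{Definition}
A structure $M'$ is a {\em reduct} of $M$ if the two have the same universe and
every relation definable in $M'$ is definable in $M$. In this case we also call
$Th(M')$ a reduct of $Th(M)$. The reduct is {\em trivial} if all of its
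relations are definable from equality, and it is {\em interdefinable} with $M$
if $M$ is also a reduct of $M'$. A theory $T$ is {\em reduct-minimal} if every
reduct of every $M\models T$ is either trivial or interdefinable with $M$.
\end{Definition}

As $T$ is complete, it suffices to check reduct-minimality in a single model.
Note that the theory of a trivial reduct is $\omega$-categorical, and that
interdefinable theories are Borel equivalent.

\section{An engine for reduct-minimal theories}

Call a theory $S$ {\em prepared} if its language is $L=\{R_r:r\in I\}$, where
$I\subseteq\{4,5,\dots\}$, each $R_r$ is an $r$-ary relation symbol, and $R_r$
holds only of tuples with distinct entries. This is a harmless normal form, see
Lemma~\ref{prepare}. For the whole of this section, fix a prepared $S$ and a
parameter $m$ such that either
\begin{itemize}
\item $m=\infty$; or
\item $m\ge 6$ is an integer and $m>r+2$ for every $r\in I$ (so $I$ is finite).
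\end{itemize}

For a set $X$, an {\em $X$-graph} is a simple graph in which every edge is
assigned a {\em color} from $X$. Subgraphs are always induced, and embeddings
preserve edges, non-edges and colors. For $r\ge4$ and a tuple
$\xbar=(x_1,\dots,x_r)$ of distinct colors, let $K(\xbar)$ be the following
complete $X$-graph on $r+2$ vertices. Fix a cycle through all of the vertices,
with consecutive edges $e_1,\dots,e_{r+2}$. Then
\begin{itemize}
\item every chord of the cycle has color $x_1$;
\item $e_1,e_2,e_3$ have color $x_2$, and $e_4,e_5$ have color $x_3$; and
\item $e_j$ has color $x_{j-2}$ for $6\le j\le r+2$.
\end{itemize}

\begin{Definition}
Let $X\models S$. An $X$-graph $A$ is {\em admissible} if:
\begin{itemize}
\item[(A1)] whenever $r\in I$ and $K(x_1,\dots,x_r)$ embeds into $A$, we have
$X\models R_r(x_1,\dots,x_r)$;
\item[(A2)] if $m$ is finite, then every $m$-clique of $A$ is monochromatic,
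and $A$ has no $(m+1)$-clique.
\end{itemize}
\end{Definition}

Enlarge $L$ by a unary predicate and a ternary relation symbol $C$. We write
structures in this language as $(V,X)$, where $X$ is the set named by the
predicate and $V$ is its complement. Let $\Shat_m$ assert that:
\begin{itemize}
\item the relations of $L$ hold only on $X$, and $X\models S$;
\item $C\subseteq V\times V\times X$, and reading $C(a,b,x)$ as `$ab$ is an
edge of color $x$' makes $V$ an admissible $X$-graph;
\item (Extension) if $A\subseteq V$ is finite, possibly empty, and $B$ is an
admissible $X$-graph extending $A$ by one vertex, then $B$ embeds into $V$
over $A$.
\end{itemize}
These are first-order schemes. Indeed, for a fixed finite graph only finitely
many $r$ are relevant to (A1), so the admissibility of a coloring is expressed
by one quantifier-free $L$-formula in the colors. By induction, Extension holds
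for every finite admissible $B\supseteq A$.

Let $N(a,b)$ be the edge relation $\exists x\,C(a,b,x)$. For finite $m$, let
$T_{S,m}$ be the set of sentences true in the uncolored graph $(V,N)$ of every
model of $\Shat_m$. The rest of this section proves the following.

\begin{Theorem}\label{engine}
Suppose $m$ is finite. Then $T=T_{S,m}$ is complete, and:
\begin{enumerate}
\item $T$ interprets $S$, the interpretation induces a bijection between the
isomorphism types of countable models, and $T$ is Borel equivalent to $S$.
\item $T$ has a unique 1-type. Its 2-types are equality, non-adjacency, and one
type of edge for each 1-type of $S$. Also, $T$ is small if and only if $S$ is.
\item $T$ is reduct-minimal.
\end{enumerate}
\end{Theorem}

We start with the colored structures. In the first three lemmas, $m=\infty$ is
allowed.

\begin{Lemma}\label{codes}
If $K(\ybar)$ embeds into $K(\xbar)$, then $\ybar=\xbar$.
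\end{Lemma}

\begin{proof}
A cycle of length at least six has at least nine chords. So in each of the two
graphs, the color of the chords is the only color used more than three times.
Thus $y_1=x_1$, and the embedding maps the cycle of $K(\ybar)$ into the cycle
of $K(\xbar)$. As a cycle contains no shorter cycle, the embedding is onto.
Counting edges of each color gives $y_2=x_2$ and $y_3=x_3$. The only symmetry
of the cycle that preserves both $\{e_1,e_2,e_3\}$ and $\{e_4,e_5\}$ is the
identity, so $\ybar=\xbar$.
\end{proof}

It follows that $K(\xbar)$ is admissible whenever $X\models R_r(\xbar)$. A
single edge of any color is admissible, and when $m$ is finite, so is a
monochromatic $m$-clique of any color.

An $X$-graph is admissible exactly when all of its finite cliques are. Hence
admissibility passes to subgraphs and to unions of chains. It also passes to
{\em free amalgams}, in which two $X$-graphs are glued along a common subgraph
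and no edges are added, since every clique of the amalgam lies in one of the
two factors. We use these remarks, together with Extension, without further
comment.

\begin{Lemma}\label{generic}
\begin{enumerate}
\item There is a Borel map assigning to each $X\in\Mod(S)$ a countable model
$(V_X,X)$ of $\Shat_m$.
\item Two countable models $(V,X)$ and $(V',X')$ of $\Shat_m$ are isomorphic if
and only if $X\cong X'$.
\item $\Shat_m$ is complete. For $\abar$ from $V$ and $\xbar$ from $X$, the
type of $\abar\xbar$ is determined by the equalities and edges among the
entries of $\abar$, together with the $L$-type in $X$ of the tuple listing
$\xbar$ and the colors of these edges.
\end{enumerate}
Consequently, $\Shat_m$ is Borel equivalent to $S$, and it is small if and only
if $S$ is.
\end{Lemma}

\begin{proof}
(1) Fix a list $(s_n:n\in\omega)$ of the finite partial functions from $\omega$
to $\omega$ in which each one occurs infinitely often. We add vertices
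$v_0,v_1,\dots$ in turn. At stage $n$, if ${\rm dom}(s_n)\subseteq n$, we
propose to join $v_n$ to each $v_i$ with $i\in{\rm dom}(s_n)$ by an edge of
color $s_n(i)$, and to no other earlier vertex. We accept the proposal if the
result is admissible. In all other cases, $v_n$ gets no earlier neighbors.

The union $V_X$ is admissible. To check Extension, let $B$ be an admissible
one-vertex extension of a finite $A\subseteq V_X$. Choose $n$ such that
$A\subseteq\{v_i:i<n\}$ and $s_n$ describes the edges at the new vertex of $B$.
The proposal at stage $n$ is the free amalgam of $B$ and $\{v_i:i<n\}$ over
$A$, so it is accepted. Each stage depends on finitely many atomic facts about
$X$. Thus, after a fixed identification of $V_X\sqcup X$ with $\omega$, the map
is Borel.

(2) One direction is clear. For the other, we may assume $X=X'$. By Extension,
the isomorphisms between finite subgraphs of the $X$-graphs $V$ and $V'$ form a
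back-and-forth system.

(3) Let $(V,X)$ and $(V',X')$ be $\omega$-saturated models. Consider the finite
maps $g\cup\sigma$ such that $\sigma$ is a partial $L$-elementary map from $X$
to $X'$, $g$ is an isomorphism between finite subgraphs of $(V,N)$ and
$(V',N)$, and, whenever $e\subseteq{\rm dom}(g)$ is an edge of color $x$, we
have $x\in{\rm dom}(\sigma)$ and $g(e)$ has color $\sigma(x)$. These maps
preserve atomic formulas and their negations. The empty map is one of them,
since $S$ is complete.

By saturation, any element of $X$ can be added to the domain. To add a vertex
$v$, first add the colors of the edges between $v$ and ${\rm dom}(g)$. As
$\sigma$ is elementary, transporting ${\rm dom}(g)\cup\{v\}$ by $g$ and
$\sigma$ gives an admissible one-vertex extension of ${\rm ran}(g)$, and
Extension supplies an image for $v$. By symmetry, we have a back-and-forth
system, which proves (3).

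The final sentence follows from (1)--(3), as the map $(V,X)\mapsto X$ is Borel
once $X$ is enumerated in increasing order.
\end{proof}

\begin{Lemma}\label{finite}
Every model of $\Shat_m$ is interdefinable with its reduct to $\{C\}$.
\end{Lemma}

\begin{proof}
Every element of $X$ is the color of some edge, so $X$ is defined by
$\exists a\exists b\,C(a,b,x)$. For $r\in I$, $R_r(\xbar)$ holds if and only if
$\xbar$ consists of distinct elements of $X$ and $K(\xbar)$ embeds into $V$.
One implication is (A1), and the other follows from Extension.
\end{proof}

{\em For the remainder of this section, $m$ is finite.} We next show that the
uncolored graph remembers the coloring.

\begin{Lemma}\label{samecolor}
In any model of $\Shat_m$, two edges $e,e'$ have the same color if and only if
there are $m$-cliques $H\supseteq e$, $H'\supseteq e'$ and $H''$ with
$|H\cap H''|\ge2$ and $|H'\cap H''|\ge2$.
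\end{Lemma}

\begin{proof}
If such cliques exist, then by (A2) they are monochromatic, all of the same
color. Conversely, suppose $e$ and $e'$ have color $x$, and let $A$ be the
subgraph on $e\cup e'$. Using new vertices, form three $m$-element sets
$H,H',H''$ with
$$H\cap A=e,\qquad H'\cap A=e',\qquad H''\cap A=\emptyset,\qquad
H\cap H'=e\cap e',$$
and $|H\cap H''|=|H'\cap H''|=2$. Extend $A$ to an $X$-graph $B$ by making each
of these sets a clique of color $x$, and adding no other edges. It suffices to
show that $B$ is admissible.

Let $Q$ be a clique of $B$ containing a new vertex. The neighbors of that
vertex in $A$ all lie in $e$, or all lie in $e'$. Thus $|Q\cap A|\le2$ and
every edge of $Q$ has color $x$. If some new vertex of $Q$ belongs to only one
of $H,H',H''$, then $Q$ is contained in that set. Otherwise $Q$ has at most
four new vertices, so $|Q|\le6\le m$. In either case $Q$ is a monochromatic
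clique of size at most $m$, hence is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{engine}(1) and (2)]
$T$ is complete because $\Shat_m$ is. By Lemma~\ref{samecolor}, `having the
same color' is an equivalence relation on edges that is definable from $N$. We
identify $X$ with its set of classes. By Lemma~\ref{finite}, this gives a fixed
interpretation of $(V,X)$ in $(V,N)$, in which $V$ is interpreted as itself.

Each axiom of $\Shat_m$ translates into a sentence of $T$, as does the
assertion that $N$ is the edge relation of the interpreted structure. So every
model of $T$ is the graph of a model of $\Shat_m$. Moreover, every isomorphism
between two such graphs extends to the colored structures, and two tuples of
vertices have the same type in $(V,N)$ if and only if they have the same type
in $(V,X)$. For countable models, the passage between $(V,X)$ and $(V,N)$ is
Borel in both directions: enumerate $V$ in increasing order, and enumerate the
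classes of edges by their first members in a fixed listing of $\omega^2$. Now
(1) and (2) follow from Lemma~\ref{generic} and the fact that every element of
$X$ is the color of an edge.
\end{proof}

We turn to reduct-minimality. We use the following case of the
Ne\v{s}et\v{r}il--R\"odl theorem \cite{NR}.

\begin{Fact}\label{Ramsey}
Let $Y$ be a finite set, let ${\cal F}$ be a family of finite complete
$Y$-graphs, and let ${\cal K}$ be the class of finite, linearly ordered
$Y$-graphs into which no member of ${\cal F}$ embeds. For all $A,B\in{\cal K}$
and $t\ge1$ there is $D\in{\cal K}$ such that, for every partition of the
copies of $A$ in $D$ into $t$ classes, some copy of $B$ in $D$ has all of its
copies of $A$ in one class.
\end{Fact}

By iterating, one $D$ can be chosen to handle finitely many $A$ simultaneously.
Fact~\ref{Ramsey} applies to the admissible graphs with colors in a given
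finite $Y\subseteq X$, by taking ${\cal F}$ to be the inadmissible finite
complete $Y$-graphs.

{\em Fix an $\omega$-saturated $(V,X)\models\Shat_m$ and a non-trivial reduct
$V^*$ of $(V,N)$.} We must show that $N$ is definable in $V^*$. All tuples
below are finite tuples of distinct vertices. Write $\abar\approx\abar'$ if
$\abar$ and $\abar'$ have the same type in $V^*$. This relation passes to
corresponding subtuples and rearrangements. By Lemma~\ref{generic}(3) and by
saturation, respectively, we have:
\begin{itemize}
\item[(B1)] if $\abar\mapsto\abar'$ is an isomorphism of $X$-graphs, then
$\abar\approx\abar'$;
\item[(B2)] if $\abar\approx\abar'$, then every extension $\abar\bbar$
satisfies $\abar\bbar\approx\abar'\bbar'$ for some $\bbar'$.
\end{itemize}

\begin{Definition}
A tuple is {\em null} if it contains no edges, and it is {\em plain} if it is
$\approx$-equivalent to a null tuple. A vertex is {\em free from} $\abar$ if it
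is neither equal nor adjacent to any entry of $\abar$.
\end{Definition}

Some tuple is not plain. Otherwise, by (B1), any two tuples of the same length
would be $\approx$-equivalent, so every relation of $V^*$ would be a union of
equality patterns. The next lemma is the only place where we use Ramsey theory.

\begin{Lemma}\label{free}
If $\abar\approx\abar'$, $b$ is free from $\abar$, and $b'$ is free from
$\abar'$, then $\abar b\approx\abar'b'$.
\end{Lemma}

\begin{proof}
Suppose not. Then by (B1),
\begin{equation}\label{fail}
\abar v\not\approx\abar'v'\quad
\hbox{whenever $v$ is free from $\abar$ and $v'$ is free from $\abar'$.}
\end{equation}
Choose a tuple $\cbar$ that is not plain, and let $Y$ be the finite set of
colors of its edges. Let $B$ be the disjoint union of a copy of $\cbar$, an
edgeless graph on $m$ vertices, and an $m$-clique of color $y$ for each
$y\in Y$. Then $B$ is admissible. Order it arbitrarily. By Fact~\ref{Ramsey},
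choose a finite, ordered, admissible $Y$-graph $D$ that works for $B$, for
$t=\max(2,|\abar|)$, and simultaneously for all $A$ with one or two vertices.

By Extension, we may assume that $D\subseteq V$ and that each of its vertices
is free from $\abar$. By (B2), there is an injection $f:D\rightarrow V$ with
$\abar D\approx\abar'f(D)$. For $v\in D$ we have $\abar v\approx\abar'f(v)$.
So $f(v)$ is not an entry of $\abar'$ and, by (\ref{fail}), it is adjacent to
some entry $a'_{i(v)}$. Partition the vertices of $D$ according to $i(v)$, and
partition the pairs from $D$ according to whether $f$ maps them to edges. We
obtain a copy $B'\subseteq D$ of $B$ on which $i(v)$ is constant, and on which
the class of a pair depends only on its {\em kind}: non-edge, or edge of color
$y$ for a given $y\in Y$.

The vertices of $f(B')$ have a common neighbor, so by (A2) there is no
$m$-clique in $f(B')$. But for each kind of pair, $B'$ contains $m$ vertices
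all of whose pairs are of that kind. Therefore no pair from $B'$ is mapped to
an edge. If $\cbar'$ is the copy of $\cbar$ in $B'$, then
$\cbar\approx\cbar'\approx f(\cbar')$ and $f(\cbar')$ is null. This contradicts
the choice of $\cbar$.
\end{proof}

From this we obtain a type of $V^*$ that detects an edge, provided its other
arguments form a null tuple.

\begin{Lemma}\label{detect}
There are a null tuple $c\ubar$, with $\ubar$ possibly empty, and a further
vertex $d$ such that whenever $c'\ubar'$ is null and
$c'\ubar'd'\approx c\ubar d$, the vertices $c'$ and $d'$ are adjacent.
\end{Lemma}

\begin{proof}
Take a tuple that is not plain, of least possible length $k$. Clearly $k\ge2$.
Its first $k-1$ entries form a plain tuple, so by (B2) it is
$\approx$-equivalent to some $c\ubar d$ with $c\ubar$ null. In particular,
$c\ubar d$ is not plain.

Suppose $c'\ubar'$ is null, $c'\ubar'd'\approx c\ubar d$, and $c'$ is not
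adjacent to $d'$. Then $c'$ is free from $\ubar'd'$. The latter tuple has
length $k-1$, so $\ubar'd'\approx\bbar$ for some null $\bbar$. Choose $b_0$
free from $\bbar$. Lemma~\ref{free} gives $c'\ubar'd'\approx b_0\bbar$, so
$c\ubar d$ is plain, a contradiction.
\end{proof}

Fix such $c,\ubar,d$. Applying the lemma to this very tuple shows that $cd$ is
an edge. Let $x^*$ be its color.

\begin{Lemma}\label{transfer}
Suppose $\abar\approx\abar'$ and $w$ is joined to every entry of $\abar$ by an
edge of color $x^*$. Then there is $w'$, adjacent to every entry of $\abar'$,
such that $\abar w\approx\abar'w'$.
\end{Lemma}

\begin{proof}
Say $\abar=(a_1,\dots,a_n)$. Freely amalgamate the $X$-graph $\abar w$ with $n$
copies of $\ubar d$, in each case identifying $d$ with $w$. By Extension, we
obtain tuples $\ubar_1,\dots,\ubar_n$ in $V$ such that each entry of
$\ubar_1\dots\ubar_n$ is free from $\abar$ and from the earlier entries, and
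such that each $a_i\ubar_iw$ is a copy of $c\ubar d$. By (B1),
$a_i\ubar_iw\approx c\ubar d$.

Choose $\ubar'_1,\dots,\ubar'_n$ of the same lengths, with each entry of
$\ubar'_1\dots\ubar'_n$ free from $\abar'$ and from the earlier entries.
Repeated use of Lemma~\ref{free} gives
$\abar\ubar_1\dots\ubar_n\approx\abar'\ubar'_1\dots\ubar'_n$. By (B2), choose
$w'$ with
$$\abar\ubar_1\dots\ubar_nw\approx\abar'\ubar'_1\dots\ubar'_nw'.$$
For each $i$, the tuple $a'_i\ubar'_i$ is null and
$a'_i\ubar'_iw'\approx a_i\ubar_iw\approx c\ubar d$. So $a'_i$ is adjacent to
$w'$ by Lemma~\ref{detect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{engine}(3)]
We claim that no non-edge $ab$ is $\approx$-equivalent to an edge $a'b'$.
Suppose otherwise. The free amalgam of two $m$-cliques of color $x^*$ over
$m-1$ common vertices is admissible. So there are $w_1,\dots,w_{m-1}\in V$ such
that both $\{a,w_1,\dots,w_{m-1}\}$ and $\{b,w_1,\dots,w_{m-1}\}$ are cliques
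of color $x^*$. Applying Lemma~\ref{transfer} $m-1$ times, we find
$w'_1,\dots,w'_{m-1}$ such that, for each $j$,
$$abw_1\dots w_j\approx a'b'w'_1\dots w'_j$$
and $w'_j$ is adjacent to all of $a',b',w'_1,\dots,w'_{j-1}$. As $a'b'$ is an
edge, $\{a',b',w'_1,\dots,w'_{m-1}\}$ is an $(m+1)$-clique. This contradicts
(A2) and proves the claim.

By (B1), all non-edges have the same type in $V^*$. So for each $(a,b)\in N$
there is a formula $\theta_{ab}(y,z)$ in the language of $V^*$ that holds of
$(a,b)$, implies $y\ne z$, and fails on every non-edge. Thus $\theta_{ab}$
defines a subset of $N$. The set of formulas
$\{N(y,z)\}\cup\{\neg\theta_{ab}(y,z):(a,b)\in N\}$ has no parameters and is
not realized in $(V,X)$. By saturation, some finite subset of it is not
realized. Hence $N$ is defined by a finite disjunction of the formulas
$\theta_{ab}$, and $V^*$ is interdefinable with $(V,N)$.
\end{proof}

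\section{Applications to Borel complete reducts}

We first check that every theory can be put into the form required in
Section~2.

\begin{Lemma}\label{prepare}
Every theory is interdefinable with a prepared theory.
\end{Lemma}

\begin{proof}
Replace functions and constants by their graphs. Then replace each relation by
finitely many relations on tuples of distinct elements, one for each equality
pattern of its arguments. List the resulting relations as $Q_i$, of arity
$n_i$, and choose distinct integers $r_i\ge\max(4,n_i)$. Let
$R_{r_i}(x_1,\dots,x_{r_i})$ say that its arguments are distinct and that
$Q_i(x_1,\dots,x_{n_i})$ holds. As the models are infinite, $Q_i$ is recovered
from $R_{r_i}$ by existential quantification.
\end{proof}

Theorem~\ref{engine} requires a finite language. We remove this restriction by
running the construction twice, first with $m=\infty$.

\begin{Theorem}\label{main}
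For every complete theory $S$ in a countable language with infinite models,
there is a complete theory $T$ of $K_8$-free graphs such that:
\begin{enumerate}
\item $T$ is reduct-minimal;
\item $T$ interprets $S$, is Borel equivalent to $S$, and has the same number
of countable models as $S$;
\item $T$ has a unique 1-type, it has at least as many 2-types as $S$ has
1-types, and it is small if and only if $S$ is.
\end{enumerate}
In particular, every reduct of $T$ is either $\omega$-categorical or Borel
equivalent to $S$. Thus $T$ has a Borel complete reduct if and only if $S$
itself is Borel complete.
\end{Theorem}

\begin{proof}
By Lemma~\ref{prepare}, we may assume $S$ is prepared. The theory
$\Shat_\infty$ defines a model of $S$ on a subset of its universe, so it has at
least as many 1-types as $S$. By Lemma~\ref{generic}, it is complete, is Borel
equivalent to $S$, has the same number of countable models, and is small if and
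only if $S$ is.

By Lemma~\ref{finite}, $\Shat_\infty$ is interdefinable with its reduct to the
ternary relation $C$, which holds only of triples of distinct elements. Adding
one dummy argument as in Lemma~\ref{prepare}, we see that it is interdefinable
with a prepared theory $S'$ in the language $\{R_4\}$. Now put $T=T_{S',7}$ and
apply Theorem~\ref{engine}.
\end{proof}

We can now refute the conjecture of \cite{LU}.

\begin{Corollary}\label{counter}
There is a complete theory $T$ of graphs, with a unique 1-type and
$2^{\aleph_0}$ complete 2-types, such that every reduct of $T$ has a Borel
isomorphism relation. In particular, $T$ is not small, yet no model of $T$ has
a Borel complete reduct.
\end{Corollary}

\begin{proof}
Let $S$ be the theory of countably many independent unary predicates. It is
complete and has $2^{\aleph_0}$ complete 1-types. Two countable models of $S$
are isomorphic if and only if, for each element $a$ of either model, the
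quantifier-free type of $a$ has the same number of realizations in both. This
is a Borel condition. Let $T$ be given by Theorem~\ref{main}. Every reduct of
$T$ is Borel reducible to $S$, so its isomorphism relation is Borel, and hence
it is not Borel complete.
\end{proof}

The picture is quite different if reducts may be taken on other sorts. Here,
infinitely many types are already enough. We give $M^n$ the structure induced
by all definable relations of $M$, and we regard $M^{eq}$ and its reducts as
many-sorted structures.\footnote{The implication $(1)\Rightarrow(3)$ below also
holds if $M^{eq}$ is viewed as a one-sorted structure with a predicate for each
sort. One keeps the predicate for $M^n$, and its complement becomes an infinite
pure set.}
The coding in the next proof is the familiar one for eni-DOP, see \cite{LSh}
and the examples at the end of Section~3 of \cite{LU}.

\begin{Theorem}\label{eq}
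The following are equivalent for an infinite structure $M$ in a countable
language.
\begin{enumerate}
\item $Th(M)$ is not $\omega$-categorical.
\item For some $n$, $M^n$ has a Borel complete reduct.
\item $M^{eq}$ has a Borel complete reduct.
\item Some structure interpretable in $M$ has a Borel complete theory.
\end{enumerate}
If $Th(M)$ has infinitely many $k$-types, then one can take $n=k+2$ in (2).
\end{Theorem}

\begin{proof}
Clearly (2) implies (4). It also implies (3), by retaining no structure on the
sorts other than $M^n$. If $Th(M)$ is $\omega$-categorical, then every finite
product of sorts of $M^{eq}$ has only finitely many definable subsets. By the
Ryll-Nardzewski theorem, every reduct of $M^{eq}$ and every infinite structure
interpretable in $M$ is then $\omega$-categorical. So each of (3) and (4)
implies (1).

Assume (1), and take any $k$ for which there are infinitely many $k$-types. The
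Boolean algebra of definable subsets of $M^k$ is infinite, so it contains
pairwise disjoint, non-empty sets $D_\ell$ for $\ell\in\omega$. Let $M'$ be the
reduct of $M^{k+2}=M\times M\times M^k$ in which $E_0$ and $E_1$ are equality
of the first and of the second coordinates, respectively, and
$P_\ell=M\times M\times D_\ell$ for each $\ell$.

Let $Q_0$ be a structure with universe $\omega$ that is partitioned by the
predicates $P_\ell$, with $|P_\ell|=\min(|D_\ell|,\aleph_0)$. Let $Q_1$ be a
copy on $\omega$ of the structure obtained from $Q_0$ by adding one element
that lies in no $P_\ell$. For $R\subseteq\omega\times\omega$, let $M_R$ have
universe $\omega^3$, with $E_0,E_1$ defined by the first two coordinates, and
with the {\em cell} $\{(i,j)\}\times\omega$ carrying $Q_1$ if $(i,j)\in R$, and
$Q_0$ otherwise. The map $R\mapsto M_R$ is Borel.

To see that $M_R\equiv M'$, fix $p\in\omega$ and restrict to the language
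$\{E_0,E_1\}\cup\{P_\ell:\ell<p\}$. In both structures:
\begin{itemize}
\item $E_0$ and $E_1$ are equivalence relations with infinitely many classes,
and the $P_\ell$ are pairwise disjoint;
\item the intersection of any $E_0$-class with any $E_1$-class has exactly
$|D_\ell|$ elements in $P_\ell$ if $D_\ell$ is finite, and infinitely many
otherwise;
\item each such intersection has infinitely many elements outside
$\bigcup_{\ell<p}P_\ell$.
\end{itemize}
These first-order conditions have a unique countable model, so they are
complete. As $p$ was arbitrary, $M_R\equiv M'$.

An isomorphism from $M_R$ to $M_{R'}$ permutes the $E_0$-classes and the
$E_1$-classes, and it preserves whether a cell has an element in no $P_\ell$.
So it yields $\sigma,\tau\in Sym(\omega)$ with $(\sigma\times\tau)[R]=R'$.
Conversely, any such pair yields the isomorphism
$(i,j,q)\mapsto(\sigma(i),\tau(j),q)$. We have therefore reduced bipartite
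graphs with two named infinite sides to $Th(M')$. That class is Borel complete:
send a graph on $\omega$ to the incidence relation between its vertices and its
edges, with infinitely many isolated points added on the side of the edges.
\end{proof}

Naming all elements of an infinite structure produces infinitely many 1-types.
So, at the price of passing to triples, no hypothesis of non-$\omega$-stability
is needed for elementary diagrams (compare \cite[Corollary~3.4]{LU}).

\begin{Corollary}
If $M$ is any countably infinite structure and $M_M$ is its expansion by
constants for all of its elements, then $(M_M)^3$ has a Borel complete reduct.
\qed
\end{Corollary}

\section{Observations about the counterexample}

Let $T$ be the theory constructed in Corollary~\ref{counter}. The smallest use
of either constants or imaginaries restores the conclusion of the conjecture.

\begin{Proposition}
For every $M\models T$ and $a\in M$, both $(M,a)$ and $M^2$ have Borel complete
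reducts, although $M$ has none.
\end{Proposition}

\begin{proof}
The 2-types of $T$ give uncountably many 1-types of $Th(M^2)$. Since $T$ has a
unique 1-type, $q(a,y)$ is consistent for every 2-type $q(x,y)$ of $T$, so
$Th(M,a)$ also has uncountably many 1-types. Now apply
\cite[Theorem~3.2]{LU}.
\end{proof}

The Borel complete reduct of $M^2$ obtained in this way consists of
cross-cutting equivalence relations on pairs. One can view these as 4-ary
relations on $M$, and this is the natural candidate for a Borel complete reduct
of $M$. However, by reduct-minimality, any one of them that is not definable
from equality already defines the whole graph.

Next, the failure of the conjecture is as extreme as it could be. Let $F_2$ be
the equivalence relation on $(2^\omega)^\omega$ of enumerating the same set.
Marker \cite{Marker} proved that $F_2$ is Borel reducible to the isomorphism
relation of every non-small theory.

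\begin{Proposition}
Every reduct of $T$ is Borel reducible to every non-small theory.
\end{Proposition}

\begin{proof}
Every reduct of $T$ is Borel reducible to the theory $S$ of independent unary
predicates. Given $X\in\Mod(S)$, list for each $a\in\omega$ a real coding the
quantifier-free type of $a$ and its number of realizations. This reduces $S$ to
$F_2$, and Marker's theorem finishes the proof.
\end{proof}

Finally, every model of a theory $T_{S,m}$ contains every finite bipartite
graph as an induced subgraph, so these theories have the independence property.
Our construction therefore does not decide whether every {\em stable} non-small
theory has a Borel complete reduct.

\end{document}
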